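\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Rem}{\medskip\noindent\textbf{Remark.}\hspace{10pt}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof that DLA on a Cylinder Grows Arms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Benjamini and Yadin proved that DLA on a cylinder $G\times\N$ reaches
height $m$ after fewer than $4m|G|/\log\log|G|$ particles on average,
if $G$ is large and mixes quickly. We give a short proof. A particle
at height $j$ receives weight $b^j$, and the logarithm of the total
weight is shown to have a positive drift, bounded below uniformly over
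all clusters.

The resulting bound is explicit and independent of the degree of $G$.
It gives arms whenever the mixing time is $o(\log^2|G|)$. For mixing
time at most $\log^{2-\eps}|G|$, it replaces $\log\log|G|$ by a power
of $\log|G|$.
\end{abstract}

\section{Introduction}

In Diffusion Limited Aggregation (DLA), due to Witten and Sander
\cite{WS}, random walkers arrive one at a time from far away, and each
joins a cluster at the first boundary vertex it meets. The cluster is
expected to develop long thin arms. On $\Z^d$, Kesten \cite{Kesten}
bounded the length of the arms from above. Dembo and Junge \cite{DJ}
recently showed that the boundary of the cluster is proportional to its
volume, but they list any improvement on the trivial order of the lower
bound for the radius as an open problem.

Benjamini and Yadin \cite{BY} established arms on the cylinder
$G\times\N$, for a finite base $G$ with small mixing time: the cluster
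advances one layer for every $o(|G|)$ particles. This note contains a
new proof of their result, which is stated below as
Theorem~\ref{thm:BY}. We derive it from an explicit and stronger bound,
Theorem~\ref{thm:main}. The same estimate also recovers their bound on
the time needed to add a single layer to an arbitrary cluster,
Theorem~\ref{thm:layer}.

The only earlier proof we know is the one in \cite[Section 3]{BY}. It
distinguishes particles that stick after few steps from particles that
take many. In the first case, heavily loaded layers are built one above
another along a sequence of stopping times. In the second, excursions
above the cluster are counted with the help of local time estimates.

We retain the idea of two cases, and we borrow two observations from
\cite{BY}. A loaded layer catches particles above itself
\cite[Proposition 3.3]{BY}, and a long excursion has a fair chance to
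end at any given vertex \cite[Propositions 3.12 and 3.13]{BY}. Both are
reproved here. What changes is that we split according to the
\emph{mean depth} at which a particle sticks, and measure progress by a
single exponential weight. The first case then reduces to Jensen's
inequality, and the count of excursions in the second case becomes an
exact identity, a discrete form of Tanaka's formula. No tower of layers
has to be built, and no concentration inequality is needed.

Exponential weights are a classical tool for branching processes
\cite{Kingman}, and the logarithm of such a weight serves as the
position of a front in \cite{BDMM}. For a simplified model on a
cylinder, in which only columns grow, see \cite{ACSS}. For a survey of
DLA on other graphs see \cite{SH}.

Section~\ref{scn:dla} defines the process and states the main results.
Section~\ref{scn:weight} contains the estimate for one particle,
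followed by the proofs of these results. Section~\ref{scn:layer}, which
is not needed for them, treats a single layer. We close with two
questions, and an appendix recording the one fact about random walk on
$\Z$ that we quote.

\subsection{Notation}

Throughout, $G$ is a connected $d$-regular graph with $n\ge2$ vertices.
The cylinder $G\times\N$ is the Cartesian product of $G$ with the path
$0,1,2,\ldots$, and $G_j=V(G)\times\{j\}$ is its $j$-th \emph{layer}.
For a set $A$ in the cylinder, $\partial A$ consists of the vertices
outside $A$ that have a neighbor in $A$.

A \emph{lazy step} in $G$ goes to one of the $d$ neighbors or stays in
place, each with probability $1/(d+1)$. As in \cite{BY}, the
\emph{mixing time} $\tau$ is the least positive integer such that, for
all $u,v\in G$ and all $s\ge\tau$, a walk of $s$ lazy steps from $v$
ends at $u$ with probability at least $1/(2n)$. Logarithms are natural
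unless a base is shown.

\section{DLA on the cylinder}\label{scn:dla}

\subsection{Definition}

Call a finite set $A$ with $G_0\subseteq A\subset G\times\N$ a
\emph{cluster}. Let $M=M(A)$ be such that $G_{M-1}$ is the highest
layer meeting $A$. A particle starts at a uniform vertex of $G_M$, which
is equivalent to starting at infinity, and performs simple random walk.
It \emph{sticks} at the first time $\kappa\ge0$ at which it lies in
$\partial A$. We write $H$ for its height at that time, so that
$1\le H\le M$.

The DLA process starts from $A_0=G_0$, and $A_{t+1}$ is $A_t$ together
with the vertex at which a new, independent particle sticks to $A_t$.
For $m\ge1$ put
\[
T_m=\min\{t : A_t\cap G_m\neq\emptyset\}.
\]
Every particle occupies a new vertex, so $T_m\le mn$.

A particle cannot enter $A$ without first visiting $\partial A$. We may
therefore let its walk $(g(r),\zeta(r))_{r\ge0}$ run forever on
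$G\times\Z$. Following \cite{BY}, we also add a loop at each vertex,
which does not change the law of the sticking position. Each step is
now \emph{vertical}, changing $\zeta$ by $\pm1$, with probability
$2/(d+3)$, and otherwise is a lazy step in $G$. Hence:
\begin{itemize}
\item[$(*)$] Given the entire sequence $\zeta$, the coordinate $g$ makes
an independent lazy step whenever $\zeta$ does not move, and stands
still whenever $\zeta$ moves.
\end{itemize}

\subsection{Arms, when the base mixes quickly}

\begin{thm}[Benjamini and Yadin {\cite[Theorem 2.1]{BY}}]\label{thm:BY}
There is an $n_0$ such that if $n>n_0$ and
\begin{equation}\label{eqn:mix}
\tau\le\frac{\log^2 n}{(\log\log n)^5},
\end{equation}
then $\E[T_m]<4mn/\log\log n$ for every $m\ge1$.
\end{thm}

In \cite{BY} the threshold $n_0$ may depend on $d$. Here it is absolute,
as it comes from the following bound.

\begin{thm}\label{thm:main}
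Let $b\ge2$ be a real number with $8\sqrt{\tau}\,b\log b\le\log n$.
Then for every $m\ge1$,
\[
\E[T_m]\le\frac{\log_2(2b)}{b-1}\,mn .
\]
\end{thm}

\Rem If $R=(\log n)/\sqrt\tau$ is large, the choice $b=R/(8\log R)$ is
allowed and gives
\[
\E[T_m]=O\Big(\frac{\log^2R}{R}\,mn\Big).
\]
This is $o(mn)$ as soon as $\tau=o(\log^2n)$. If
$\tau\le\log^{2-\eps}n$, it is
$O\big(mn(\log\log n)^2/\log^{\eps/2}n\big)$.

\section{The weight of a new particle}\label{scn:weight}

Fix $b\ge2$. For a cluster $A$, define its \emph{weight} and the
\emph{mean depth} of the next particle by
\[
W=W(A)=\sum_{j\ge0}|A\cap G_j|\,b^j,
\qquad D=M-\E[H].
\]
The next particle adds $b^H$ to the weight. Both theorems rest on a
lower bound for the mean of this increment.

\begin{prop}\label{prop:step}
Suppose that $\lambda\ge1$ and $\lambda\, b^{8\lambda\sqrt\tau}\le n$.
Then for every cluster,
\[
\E[b^H]\ge\frac1n\max\big\{(b-1)W,\ \lambda b^M\big\}.
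\]
\end{prop}

\noindent\textit{Idea of the proof.} The first bound holds because each
vertex of $A$ can catch the particle one layer above itself. For the
second, look at $D$. If $D$ is small, the particle sticks near the top
on average, so its mean weight is large. If $D$ is large, the particle
makes many excursions above the cluster, and each of them may end in
the new layer.

\subsection{A heavy cluster gains weight}

\begin{lem}\label{lem:heavy}
For every cluster, $\E[b^H]\ge(b-1)W/n$.
\end{lem}

\begin{proof}
Let $0\le j<M$, and let $k\ge0$ be the first time the walk is in
$G_{j+1}$. Lazy steps preserve the uniform distribution, so $g(k)$ is
uniform by $(*)$. With probability $|A\cap G_j|/n$, then, the walk is
directly above a vertex of $A$ at time $k$. In that case it is in
$A\cup\partial A$, so $\kappa\le k$ and $H>j$. Therefore
\[
\E[b^H]=1+(b-1)\sum_{j=0}^{M-1}b^j\Pr[H>j]\ge\frac{(b-1)W}{n}.
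\qedhere
\]
\end{proof}

\subsection{Particles that go deep}

\begin{lem}\label{lem:deep}
For every cluster, $\Pr[H=M]\ge D/(8n\sqrt\tau)$.
\end{lem}

\begin{proof}
Choose $x\in G_M$ directly above a vertex of $A$, so that
$x\in\partial A$. We first show that a walk from any vertex of
$G_{M+1}$ makes its first entrance into $G_M$ at $x$ with probability
at least $q=1/(8n\sqrt\tau)$.

Consider the first $2\tau$ vertical steps of this walk. They keep it
above $G_M$ with probability at least $1/(2\sqrt\tau)$, by
Lemma~\ref{lem:Z}. Independently of their directions and of one another,
each is immediately preceded by a lazy step with probability
$(d+1)/(d+3)\ge1/2$. So with probability at least $1/2$, at least $\tau$
of them are preceded by one. It follows that, with probability at least
$1/(4\sqrt\tau)$, the walk makes $\tau$ or more lazy steps before
entering $G_M$. This event depends only on $\zeta$. By $(*)$ and the
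definition of $\tau$, the entrance is then at $x$ with conditional
probability at least $1/(2n)$, as claimed.

Now return to the particle. Let $N_r$ count the steps from $G_M$ to
$G_{M+1}$ among its first $r$ steps, and put $N=N_\kappa$. The particle
cannot stick above $G_M$. The strong Markov property at the $i$-th such
step therefore gives $\Pr[H=M,\ N=i]\ge q\Pr[N\ge i]$. Summing over
$i\ge1$,
\[
\Pr[H=M]\ge q\,\E[N].
\]

It remains to see that $\E[N]=D$. The process
$Y_r=\min\{\zeta(r),M\}+N_r$ has the same increment as $\zeta$ when
$\zeta(r)\le M$, and has increment zero when $\zeta(r)>M$. It is thus a
martingale, and $\E[Y_{\min\{r,\kappa\}}]=M$. Up to time $\kappa$ the
first summand of $Y_r$ lies in $[1,M]$, and the second is nondecreasing.
Letting $r\to\infty$, bounded and monotone convergence give
$\E[H]+\E[N]=M$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:step}}

\begin{proof}
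In view of Lemma~\ref{lem:heavy}, we need only
$\E[b^H]\ge\lambda b^M/n$. If $D\ge8\lambda\sqrt\tau$, then
Lemma~\ref{lem:deep} gives
\[
\E[b^H]\ge b^M\Pr[H=M]\ge\lambda b^M/n .
\]
If $D<8\lambda\sqrt\tau$, then Jensen's inequality gives
\[
\E[b^H]\ge b^{M-D}\ge b^{M}\,b^{-8\lambda\sqrt\tau}\ge\lambda b^M/n .
\qedhere
\]
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:BY}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition~\ref{prop:step} applies with $\lambda=b-1$, since
$\lambda b^{8\lambda\sqrt\tau}\le b^{8b\sqrt\tau}\le n$. For any cluster
it says that $\E[b^H]\ge(b-1)U/n$, where $U=\max\{W,b^M\}$. Now
$b^H/U\le1$, and $\log_2(1+y)\ge y$ for $0\le y\le1$. Hence
\[
\E\big[\log_2(W+b^H)-\log_2W\big]
\ \ge\ \E\Big[\log_2\Big(1+\frac{b^H}{U}\Big)\Big]
\ \ge\ \frac{\E[b^H]}{U}\ \ge\ \frac{b-1}{n}.
\]
So $\log_2W(A_t)-(b-1)t/n$ is a submartingale. We have $W(A_0)=n$ and
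$W(A_{T_m})\le n(1+b+\cdots+b^m)\le2nb^m$. Stopping at the bounded time
$T_m$ yields
\[
\frac{b-1}{n}\,\E[T_m]\le\log_2(2b^m)\le m\log_2(2b).
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BY}]
Put $\ell=\log\log n$ and $b=\ell^2$. For large $n$ we have $b\ge2$,
and \eqref{eqn:mix} gives
\[
8\sqrt\tau\,b\log b\le\frac{16\log\ell}{\sqrt\ell}\,\log n\le\log n .
\]
By Theorem~\ref{thm:main},
$\E[T_m]\le mn\log_2(2\ell^2)/(\ell^2-1)$, and this is less than
$4mn/\ell$ for large $n$.
\end{proof}

\section{The time to add one layer}\label{scn:layer}

In \cite{BY}, Theorem~\ref{thm:BY} is obtained by summing a bound that
holds layer by layer. That bound, too, follows from
Proposition~\ref{prop:step}.

\begin{thm}[Benjamini and Yadin {\cite[Theorem 3.1]{BY}}]\label{thm:layer}
There is an $n_0$ with the following property. Assume $n>n_0$ and
\eqref{eqn:mix}. Start the process from any cluster $A_0$, let
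$M=M(A_0)$, and let $T$ be the first time it meets $G_M$. Then
$\E[T]<4n/\log\log n$.
\end{thm}

\begin{proof}
Take $\lambda=\log\log n$ and $b=\log^2n$. For large $n$,
\eqref{eqn:mix} gives
\[
\log\big(\lambda b^{8\lambda\sqrt\tau}\big)
\le\log\lambda+\frac{16\log n}{\sqrt\lambda}\le\log n ,
\]
so Proposition~\ref{prop:step} applies. Put $w_t=W(A_t)/b^M$. For
$t<T$, the increment $w_{t+1}-w_t$ lies in $(0,1]$ and has conditional
mean at least $\max\{(b-1)w_t,\lambda\}/n$. Let $\sigma$ be the first
time at which $w_t\ge1$. Then $\sigma\le T\le Mn$.

Before time $\sigma$, the drift of $w_t$ is at least $\lambda/n$, and
$w_\sigma-w_0\le2$. Optional stopping gives $\E[\sigma]\le2n/\lambda$.

For $\sigma\le t<T$ we have $(w_{t+1}-w_t)/w_t\le1$. Using
$\log_2(1+y)\ge y$ again, the drift of $\log_2w_t$ is at least
$(b-1)/n$. Since $1\le w_\sigma\le w_T\le n+1$, optional stopping gives
$\E[T-\sigma]\le n\log_2(n+1)/(b-1)$.

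Altogether, $\E[T]\le2n/\log\log n+O(n/\log n)$.
\end{proof}

\section{Further questions}

\begin{enumerate}
\item The Jensen bound $\E[b^H]\ge b^{M-D}$ is useful only for
$D<\log_bn$, and Lemma~\ref{lem:deep} only for $D$ larger than
$\sqrt\tau$. Our argument therefore stops at mixing times of order
$\log^2n$. Is $\E[T_m]=o(mn)$, uniformly in $m$, for all regular bases,
and in particular for the cycle?

\item Expanders of bounded degree have $\tau=O(\log n)$, so
Theorem~\ref{thm:main} bounds the number of particles per layer by
$O\big(n(\log\log n)^2/\sqrt{\log n}\big)$. Conjecture~2.2 of \cite{BY}
predicts at most $n^\gamma$ for some $\gamma<1$. For expanders, is the
true saving over $n$ polynomial, or only a power of $\log n$?
\end{enumerate}

\appendix

\section{Random walk on $\Z$}

\begin{lem}\label{lem:Z}
For $k\ge1$, simple random walk on $\Z$ started at $0$ stays nonnegative
for $2k$ steps with probability at least $1/(2\sqrt k)$.
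\end{lem}

\begin{proof}
By the reflection principle this probability equals
$u_k=4^{-k}\binom{2k}{k}$; see \cite[Section III.3]{Feller}. We have
$u_1=1/2$ and $u_{k+1}/u_k=(2k+1)/(2k+2)\ge\sqrt{k/(k+1)}$, so the bound
follows by induction.
\end{proof}

\end{document}
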